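# Large-volume expansion of the energy levels of N particles in a periodic box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a fixed number $N$ of quantum particles on a three-dimensional torus of side $L$, with a finite-range pair potential that satisfies a strict no-binding condition. Hard spheres are included. We prove that every low-lying group of energy levels is the spectrum of a Hermitian matrix with a complete asymptotic expansion in powers of $1/L$ and $\log L$. For the ground state we prove the formula of Huang–Yang, Wu and Beane–Detmold–Savage through order $L^{-6}$, including the term $L^{-6}\log L$.

**Contents.** 1. Introduction. 2. Collision planes. 3. Expansions in powers and logarithms. 4. The effective interaction. 5. Expansion of the energy levels.

## 1. Introduction

This paper gives the large-$L$ asymptotics, to all orders, of the low-lying eigenvalues of

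$$\mathcal H_{N,L}=-\sum_{i=1}^N\Delta_i+\sum_{i<j}v(x_i-x_j)\qquad\text{on }(\mathbb R^3/L\mathbb Z^3)^N. \tag{1}$$

The potential $v$ is radial and vanishes for $|x|>1$. It equals $+\infty$ for $|x|<r_0$, where $0\le r_0\le1$, and is real, measurable and bounded elsewhere. We assume throughout that, for some $\theta\in(0,1]$,

$$\int_{\mathbb R^{3N}}\Big(|\nabla u|^2+\sum_{i<j}v(x_i-x_j)|u|^2\Big)\ge\theta\int_{\mathbb R^{3N}}|\nabla u|^2,\qquad u\in H^1(\mathbb R^{3N}). \tag{2}$$

This excludes bound states and zero-energy resonances. It holds for every $v\ge0$, and in particular for hard spheres.

The problem goes back to Huang and Yang [9], who used pseudopotentials to expand the ground state energy $E_N(L)$ of $N$ hard spheres through order $L^{-5}$. Wu [18] found that the next order contains a logarithm, produced by triple collisions. Beane, Detmold and Savage [1] gave the formula through order $L^{-6}$ for all $N$, and Tan [16] and Detmold and Savage [5] went one order further. These formulas and their relativistic versions [15] are used to extract two- and three-body interactions from lattice calculations.

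For $N=2$ the expansion is a result of Lüscher [11]. For $N\ge3$ the derivations above are formal, and we know of no proof either of the logarithmic term or of the existence of an expansion to all orders. The rigorous theory of the dilute Bose gas concerns limits in which $N\to\infty$. It includes the Lee–Huang–Yang correction [2, 7] and, in the Gross–Pitaevskii regime $L=N$, Wu's correction, proved by Caraci, Olgiati, Saint Aubin and Schlein [3]. These results do not determine the expansion at fixed $N$.

Our main result (Theorem 5.1) is that the eigenvalues issuing from any level $\Lambda L^{-2}$ of the free operator are those of a Hermitian matrix with an expansion

$$L^{-2}\Big(\Lambda+\sum_{m\ge1}L^{-m}p_m(\log L)\Big), \tag{3}$$

where the $p_m$ are matrix polynomials. For the ground state we obtain (Theorem 5.2)

$$\begin{aligned}E_N(L)={}&\binom N2E_2(L)+\binom N3\left[\frac{48\,\mathfrak a^3\mathcal J}{\pi L^5}+\frac{128\pi(3\sqrt3-4\pi)\,\mathfrak a^4\log L+D}{L^6}\right]\\&-\binom N4\frac{480\,\mathfrak a^4\mathcal K}{\pi^2L^6}+O(L^{-7}\log^kL)\end{aligned} \tag{4}$$

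for some $k$. Here $\mathfrak a$ is the scattering length, $D$ depends only on $v$, and

$$\mathcal J=\sum_{n\in\mathbb Z^3\setminus0}|n|^{-4},\qquad \mathcal K=\sum_{n\in\mathbb Z^3\setminus0}|n|^{-6}.$$

This is the formula of [1], with its three-body constants collected in $D$.

The difficulty is that the collision planes $x_i=x_j$ intersect, and near each intersection there is a few-body problem that is neither explicit nor perturbative. We divide the free resolvent at an intermediate length, in the manner of the renormalization group [13]. The short-distance part is summed exactly, using (2). This gives an effective interaction localized near the collision planes, and Hardy's inequality shows that it is small. Each term of its Born series is then expanded by an iterated blow-up in the heat-time variables, that is, by Hepp's sector decomposition [8]. We never need the asymptotics of the effective interaction itself. They are replaced by an elementary argument that compares different choices of the intermediate length.

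Section 2 contains the basic estimates near the collision planes, and Section 3 the tools that produce expansions. Section 4 constructs the effective interaction. In Section 5 we prove (3) and then compute (4).

## 2. Collision planes

### 2.1. Overview and notation

We rescale to the unit torus, describe the potential locally, and compare the operator with the free one.

Put $\varepsilon=1/L$, $\mathbb T=\mathbb R^3/\mathbb Z^3$, $M=\mathbb T^N$, $X=\mathbb R^{3N}$ and $v_\varepsilon=\varepsilon^{-2}v(\cdot/\varepsilon)$. Then (1) is unitarily equivalent to $\varepsilon^2\mathcal H$, where

$$\mathcal H=-\Delta+V_\varepsilon\quad\text{on }M,\qquad V_\varepsilon(x)=\sum_{i<j}\sum_{n\in\mathbb Z^3}v_\varepsilon(x_i-x_j-n).$$

We write $\|\cdot\|_s$ for the $H^s$ norm. For a potential $U$, let $Q_U$ be the closed subspace of $H^1$ consisting of the functions that vanish almost everywhere on $\{U=+\infty\}$. On it we put

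$$q_U(u,\phi)=\int\nabla u\cdot\nabla\bar\phi+\int_{\{U<\infty\}}Uu\bar\phi .$$

The operator $\mathcal H$ is defined by the form $q=q_{V_\varepsilon}$ on $Q=Q_{V_\varepsilon}$. Its resolvent is extended by zero on the hard cores. Constants $c,C>0$ may depend on $N$ and $v$, but not on the small parameters.

For a pair $e=\{i,j\}$, let $d_e$ be the distance between $x_i$ and $x_j$. Hardy's inequality in the variable $x_i$ gives, on $M$ and on $X$,

$$\|u/d_e\|_0\le C\|u\|_1. \tag{5}$$

For a partition $a$ of $\{1,\dots,N\}$ into clusters, $X_a\subset X$ is the plane on which the particles of each cluster coincide. Its orthogonal complement is $X^a$, and $x^a$ is the projection of $x$ on $X^a$. We write $a\le b$ if $a$ refines $b$, and put

$$M_a=X_a/(\mathbb Z^{3N}\cap X_a),\qquad \mathcal L_a=\mathbb Z^{3N}/(\mathbb Z^{3N}\cap X_a).$$

The map $n\mapsto n^a$ identifies $\mathcal L_a$ with a lattice in $X^a$. Finally, $V^a_\eta$ is the function on $X$ obtained by summing $v_\eta(x_i-x_j)$ over the pairs contained in a cluster of $a$.

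### 2.2. Local structure of the potential

**Lemma 2.1.** *Let $r_N=1/(20N)$ and $\varepsilon<r_N$.*

1. *For all $a$ and $\eta>0$ we have $q_{V^a_\eta}(u,u)\ge\theta\|\nabla u\|_0^2$. Moreover, (2) holds for any smaller number of particles.*
2. *For each $y\in X$ there are a partition $b$ and $n_0\in\mathbb Z^{3N}$ such that $V_\varepsilon=V^b_\varepsilon(\cdot-n_0)$ on the ball $B(y,r_N)$. For $n\in\mathbb Z^{3N}$ we have $|(y-n)^a|\ge r_N$, unless $a\le b$ and $n-n_0\in X_a$.*
3. *On both $M$ and $X$ we have $q_{V_\varepsilon}(u,u)\ge\theta\|\nabla u\|_0^2-C\|u\|_0^2$.*

*Proof.* Inequality (2) is invariant under scaling. Apply it to a compactly supported function, translated along $X_a$ until different clusters no longer interact. By density this proves the first claim of part 1. For the second, multiply a function of fewer particles by a slowly varying function of the others.

For part 2, join $i$ and $j$ when $y_i$ and $y_j$ are at distance at most $4r_N$ in $\mathbb T$, and let $b$ be the partition into connected components. Choose $n_0$ so that each cluster of $y-n_0$ has diameter at most $4(N-1)r_N$ in $\mathbb R^3$. On $B(y,r_N)$, each of these lifted clusters has diameter at most $1/5$, and different clusters stay at distance at least $2r_N$ in $\mathbb T$. Both assertions follow, because $|x^a|\ge|x_i-x_j|/\sqrt2$ when $i,j$ lie in one cluster of $a$.

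Part 3 follows from parts 1 and 2 by the IMS localization formula for $q_{V_\varepsilon}-\theta\|\nabla\cdot\|_0^2$, with a partition of unity subordinate to balls of radius $r_N$. ∎

### 2.3. Comparison with the free operator

Fix a smooth radial function $0\le\chi\le1$ on $\mathbb R^3$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. On $M$ or $X$, let $Z_\varepsilon=\prod_e\chi(d_e/\varepsilon)$. This function vanishes wherever the potential does not. Such cut-offs are standard for obstacles of small capacity [14].

**Lemma 2.2.** *We have $\|(1-Z_\varepsilon)u\|_1^2\le C\varepsilon\|u\|_1\|u\|_2$.*

*Proof.* The left side is at most $C\sum_e\int_{d_e\le2\varepsilon}(\varepsilon^{-2}|u|^2+|\nabla u|^2)$. For the first term, use the three-dimensional Agmon inequality $\|u\|_{L^\infty}^2\le C\|u\|_1\|u\|_2$ in one of the variables of $e$. The second is at most $2\varepsilon\|\nabla u\|_0\|\nabla u/d_e\|_0$, and (5) applies. ∎

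Let $\Pi_0$ be the projection on the constants. Put $\mathcal R=(\mathcal H+\Pi_0)^{-1}$, defined by forms on $Q$, and $\mathcal R_0=(-\Delta+\Pi_0)^{-1}$.

**Proposition 2.3.** *As $\varepsilon\to0$, the eigenvalues of $\mathcal H$ converge to those of $-\Delta$. The spectral projection of each group of eigenvalues with a common limit converges in norm. For small $\varepsilon$, the operator $\mathcal R:H^{-1}\to H^1$ is uniformly bounded, and*

$$\|(\mathcal R-\mathcal R_0)\rho\|_1^2\le C\varepsilon\|\rho\|_{-1}\|\rho\|_0. \tag{6}$$

*Proof.* Let $S$ be a large constant, so that $q+S$ is uniformly coercive in $H^1$ by Lemma 2.1. Let $u=(-\Delta+S)^{-1}\rho$. Since $Z_\varepsilon u=(\mathcal H+S)^{-1}(-\Delta+S)Z_\varepsilon u$, we have

$$(\mathcal H+S)^{-1}\rho-u=\big[(\mathcal H+S)^{-1}(-\Delta+S)-1\big](1-Z_\varepsilon)u .$$

Lemma 2.2 gives (6) with $S$ in place of $\Pi_0$. Thus these compact self-adjoint resolvents converge in norm, which proves the first two assertions.

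It follows that $q+\Pi_0\ge\frac12$ on $Q$ for small $\varepsilon$. By Lemma 2.1, $q+\Pi_0$ is then uniformly coercive in $H^1$, and we repeat the argument with $S=\Pi_0$. ∎

## 3. Expansions in powers and logarithms

### 3.1. A criterion

We say that $\Phi(\varepsilon)$ has a *complete expansion* if there are polynomials $p_m$ such that, for every $n$ and some $k=k(n)$,

$$\Phi(\varepsilon)=\sum_{0\le m<n}\varepsilon^mp_m(\log\varepsilon)+O(\varepsilon^n|\log\varepsilon|^k).$$

Let $\mathcal E_k$ be the span of the functions $\varepsilon^m\log^j\varepsilon$, with integers $|m|\le k$ and $0\le j\le k$. This space is invariant under dilations of $\varepsilon$.

**Lemma 3.1.** *Let $\Phi$ be bounded. Suppose that for every $n$ there are $k$ and $C$ with the following property: for each small $t>0$, some $\Phi_t\in\mathcal E_k$ satisfies $|\Phi-\Phi_t|\le Ct^n$ on $(0,t]$. Then $\Phi$ has a complete expansion.*

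*Proof.* Fix $n$, and let $c^{(l)}_{mj}$ be the coefficients of $\Phi_{2^{-l}}$. The function $s\mapsto(\Phi_{2^{-l-1}}-\Phi_{2^{-l}})(2^{-l}s)$ belongs to $\mathcal E_k$ and is $O(2^{-ln})$ on $[\frac14,\frac12]$. All norms on $\mathcal E_k$ are equivalent, so

$$c^{(l+1)}_{mj}-c^{(l)}_{mj}=O\big(l^k2^{l(m-n)}\big).$$

For $m<n$, the coefficients therefore converge to limits $c_{mj}$, with errors $O(l^k2^{l(m-n)})$. For $m\ge n$ they are $O(l^{k+1}2^{l(m-n)})$. Choosing $l$ with $2^{-l-1}<\varepsilon\le2^{-l}$, we get

$$\Phi(\varepsilon)=\sum_{m<n}\sum_jc_{mj}\varepsilon^m\log^j\varepsilon+O(\varepsilon^n|\log\varepsilon|^{2k+1}).$$

Asymptotic coefficients are unique, so the $c_{mj}$ do not depend on $n$. Those with $m<0$ vanish because $\Phi$ is bounded. ∎

### 3.2. A push-forward formula

The next lemma is a model case of Melrose's push-forward theorem [12]. We give a proof because we need uniform bounds. For $\Psi\in C^\infty([0,1]^{r+1})$ and $0<\delta\le1$, put

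$$I_\Psi(\delta)=\int_{u\in[0,1]^r,\ u_1\cdots u_r\ge\delta}\Psi\Big(\frac{\delta}{u_1\cdots u_r},u_1,\dots,u_r\Big)\frac{du_1}{u_1}\cdots\frac{du_r}{u_r}.$$

**Lemma 3.2.** *For every $n$,*

$$I_\Psi(\delta)=\sum_{m<n}\sum_{j\le r}c_{mj}\delta^m\log^j\delta+O\big(\delta^n(1+|\log\delta|)^r\big).$$

*The $c_{mj}$ are linear in $\Psi$. They and the constant in the remainder are bounded by $C_{n,r}\|\Psi\|_{C^{n(r+1)}}$.*

*Proof.* The measure $I_\Psi\,d\delta/\delta$ is the image of $\Psi\prod_{l=0}^rdu_l/u_l$ under $u\mapsto u_0\cdots u_r$. Apply Taylor's formula to order $n$ in each variable. Then $\Psi$ is a finite sum of terms, each a product of monomials $u_l^{m_l}$ with $m_l<n$, for $l$ outside a set $S$, and a function of $(u_l)_{l\in S}$ that is $O(\prod_{l\in S}u_l^n)$.

The image of such a term is the multiplicative convolution of these monomials with, if $S\ne\emptyset$, a function of the size of the stated remainder. Convolution with $u^m$ is the map

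$$\Phi\mapsto\delta^m\int_\delta^1\Phi(t)\,t^{-m-1}dt .$$

It preserves sums of powers and logarithms, and raises the degree in the logarithm by at most one. Since $m<n$, it maps a remainder to a multiple of $\delta^m$ plus a remainder. ∎

### 3.3. Operators concentrated near a collision plane

Fix a small $c_0>0$, and let $a$ be a partition with $X^a\ne0$. For a measurable function $K$ on $X\times X^a$, put $\|K\|=\sup e^{c_0(|w'|+|w|)}|K(w',w)|$. If this is finite and $0<\delta\le1$, define an operator on $M$ by

$$\langle\operatorname{Op}_{a,\delta}(K)\phi,\psi\rangle=\delta^{\dim X^a-2}\iint K(w',w)\int_{M_a}\phi(y+\delta w)\,\overline{\psi(y+\delta w')}\,dy\,dw\,dw'. \tag{7}$$

**Lemma 3.3.** *The norm of $\operatorname{Op}_{a,\delta}(K):H^1\to H^{-1}$ is at most $C\|K\|$.*

*Proof.* Apply the Cauchy–Schwarz inequality in (7). The $X_a$-component of $w'$ can then be absorbed in $y$, so it suffices to bound

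$$\delta^{\dim X^a-2}\int_{X^a}e^{-c|w|}\int_{M_a}|\phi(y+\delta w)|^2dy\,dw=\int_M|\phi(x)|^2\,\delta^{-2}\sum_{n\in\mathcal L_a}e^{-c|(x-n)^a|/\delta}\,dx .$$

If the pair $e$ lies in a cluster of $a$, the weight on the right is at most $C\delta^{-2}e^{-c'd_e/\delta}\le Cd_e^{-2}$. Now use (5). ∎

Let $\Gamma$ be a circle disjoint from the spectrum of $-\Delta$ on $M$. For $z\in\Gamma$ put

$$G=(-\Delta-z)^{-1},\qquad W=e^{\delta^2(\Delta+z)}.$$

**Proposition 3.4.** *Fix $\phi,\psi\in C^\infty(M)$ and integers $p,n\ge1$. There are $k$ and $C$ with the following property. If $A_i=\operatorname{Op}_{a_i,\delta}(K_i)$, where the $K_i$ are independent of $\delta$ and $\|K_i\|\le1$, then the function*

$$\delta\mapsto\langle A_1\,WG\,A_2\cdots WG\,A_p\phi,\psi\rangle \tag{8}$$

*differs from an element of $\mathcal E_k$ by at most $C\delta^n$, for $0<\delta\le1$ and $z\in\Gamma$. The coefficients of that element are continuous in $z$.*

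*Proof.* We have

$$WG=\int_\delta^1e^{t^2z}e^{t^2\Delta}\,2t\,dt+e^{\Delta+z}G,$$

and the last operator has a smooth kernel. Insert this in (8), and consider a term containing $r\le p-1$ of the integrals. Divide it according to the order of the integration variables. After relabeling, $\delta=t_0\le t_1\le\dots\le t_r\le t_{r+1}=1$. Introduce the blow-up coordinates $u_l=t_l/t_{l+1}\in[0,1]$, for $0\le l\le r$. Then $\delta=u_0\cdots u_r$, and $t_l/t_{l'}$ is a monomial in $u$ whenever $l\le l'$.

By (7), we integrate over the variables $w$ of the kernels $K_i$, and over one point $y_\nu\in\mathbb T$ for each cluster $\nu$ of each $a_i$. Regard these points as the vertices of a graph. Each heat kernel on $M$ is a product of $N$ heat kernels on $\mathbb T$, which we regard as edges. An edge $e$ from $\nu$ to $\nu'$ contributes $k_{t_e^2}(y_\nu-y_{\nu'}+\delta\omega_e)$, where $t_e$ is one of the $t_l$ and $\omega_e$ is linear in $w$. Here

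$$k_{t^2}(t\xi)=t^{-3}\kappa(t,\xi),\qquad\kappa(t,\xi)=(4\pi)^{-3/2}\sum_{m\in\mathbb Z^3}e^{-|\xi+m/t|^2/4}.$$

The function $\kappa$ extends smoothly to $[0,1]\times\mathbb R^3$, and each of its derivatives is polynomially bounded in $\xi$. Indeed, a derivative of a term with $m\ne0$ is bounded by a constant times a power of $|m|/t$ times $e^{-|\xi+m/t|^2/8}$. The last factor is at most $C_s(1+|\xi|)^s(t/|m|)^s$ for every $s$.

Go through the edges in order of increasing $t_e$, and keep each edge that does not close a cycle. This produces a spanning forest. As integration variables take one vertex in each tree and the arguments of the forest edges. For these arguments use the identity

$$\int_{\mathbb T}k_{t^2}(y)\Phi(y)\,dy=(4\pi)^{-3/2}\int_{\mathbb R^3}e^{-|\xi|^2/4}\Phi(t\xi)\,d\xi .$$

Any other edge $e$ closes a cycle of forest edges $e'$ with $t_{e'}\le t_e$. It therefore contributes

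$$t_e^{-3}\,\kappa\Big(t_e,\ \sum_{e'}\pm\frac{t_{e'}}{t_e}\xi_{e'}+\frac{\delta}{t_e}\omega'_e\Big),$$

with $\omega'_e$ linear in $w$. All ratios here are monomials in $u$.

Apart from the factors $t_e^{-3}$, the Gaussians and the $K_i$, the integrand is thus smooth in $u\in[0,1]^{r+1}$, with derivatives polynomially bounded in $(\xi,w)$. The Gaussians and the $K_i$ make the $(\xi,w)$-integrals of all these derivatives converge uniformly. There are at most $Np$ edges, and $\delta/t_e$ is a monomial in $u$. Also $\prod_{l\ge1}dt_l/t_l=\prod_{l\ge1}du_l/u_l$.

The term considered therefore equals $\delta^{-3Np}I_\Psi(\delta)$, where $\Psi$ is bounded in $C^\infty$ uniformly in the $K_i$ and depends continuously on $z$. Lemma 3.2 completes the proof. ∎

## 4. The effective interaction

### 4.1. Construction

In this section $\varepsilon=\eta\delta$, where $0<\delta\le\eta$ and $\eta$ is small. We first work on $X$ and measure lengths in units of $\delta$. The letter $U$ denotes a translate of one of the $V^a_\eta$, or the periodic potential $V^{\rm per}=\delta^2V_\varepsilon(\delta\,\cdot)$.

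For complex $\zeta$ in a small fixed disc about $0$, let

$$B=\beta(-\Delta-\zeta),\qquad\beta(s)=\frac{s}{1-e^{-3s}}=s+\frac{s}{e^{3s}-1}.$$

The symbol of the last summand is holomorphic in a strip about the real momenta and has Gaussian decay there. Hence $B+\Delta+\zeta$ is a convolution with an exponentially decaying kernel.

For $s\ge0$ we have $\theta s+s/(e^{3s}-1)\ge c(1+s)$. By Lemma 2.1, if the disc and $\delta$ are small, the form

$$t_U(u,\phi)=\langle Bu,\phi\rangle+\int_{\{U<\infty\}}Uu\bar\phi$$

satisfies $\operatorname{Re}t_U(u,u)\ge c\|u\|_1^2$ on $Q_U$. Let $R_U:H^{-1}\to Q_U$ be its Lax–Milgram inverse, and put

$$T_U=B-BR_UB:\ H^1\to H^{-1}.$$

For bounded $U$ this is the usual $T$-matrix $U-UR_UU$, but our definition also covers hard cores.

Let $A_U(x,y)$ be the kernel of $e^{\Delta+\zeta}T_Ue^{\Delta+\zeta}$. It is the value of the functional $T_Uk_y$ on $k_x$, where $k_y=e^\zeta(4\pi)^{-3N/2}e^{-|\cdot-y|^2/4}$. It is holomorphic in $\zeta$.

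**Lemma 4.1.** *The following bounds hold uniformly in $\zeta$, $\eta$ and $\delta$.*

1. $|A_U(x,y)|\le Ce^{-c|x-y|}$.
2. *If $U=U'$ on $B(y,r)$, then $|A_U(x,y)-A_{U'}(x,y)|\le Ce^{-cr}$.*
3. *If $U=V^a_\eta$, then $|A_U(x,y)|\le C\eta^{1/2}$.*

*Proof.* We use the method of Combes and Thomas [4]. Let $\varphi$ be a bounded real function with a small Lipschitz constant. By Schur's test for the convolution part, the operator $e^\varphi Be^{-\varphi}-B:H^1\to H^{-1}$ has norm at most $C\|\nabla\varphi\|_{L^\infty}$. Multiplication by $e^\varphi$ preserves $Q_U$, so the conjugated form is still coercive. Thus $e^\varphi R_Ue^{-\varphi}$ and $e^\varphi T_Ue^{-\varphi}$ are uniformly bounded. The choice $\varphi=c\min(|\cdot-y|,|x-y|)$ gives part 1.

For part 2 we may assume $r\ge2$. Let $u=R_UBk_y$. Take a cut-off $\omega$ supported in $B(y,r)$, equal to $1$ on $B(y,r/2)$, with $|\nabla\omega|\le C$. The choice $\varphi=c\min(|\cdot-y|,r)$ gives

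$$\|(1-\omega)u\|_1+\|(1-\omega)Bu\|_{-1}+\|(1-\omega)Bk_y\|_{-1}\le Ce^{-c'r}.$$

We have $\omega u\in Q_{U'}$. For $\phi\in Q_{U'}$ we have $\omega\phi\in Q_U$, and hence

$$t_{U'}(\omega u,\phi)=\big\langle\omega Bk_y+(1-\omega)Bu-B(1-\omega)u,\ \phi\big\rangle .$$

Coercivity yields $\|u-R_{U'}Bk_y\|_1\le Ce^{-c'r}$, which proves part 2.

Finally, $R_UBZ_\eta k_y=Z_\eta k_y$, so $T_Uk_y=T_U(1-Z_\eta)k_y$. Part 3 follows from Lemma 2.2. ∎

### 4.2. Cluster decomposition

Write $A^a=A_{V^a_\eta}$. As in the theory of connected kernels [17], define $K_a$ recursively by

$$A^a=\sum_{b\le a}K_b .$$

The kernel $K_a$ depends on $\eta$ and $\zeta$, but not on $\delta$. It is invariant under simultaneous translation of its arguments by $X_a$, and it vanishes for the finest partition.

**Lemma 4.2.** *We have $|K_a(x,y)|\le C\eta^{1/6}e^{-c|x-y|-c|y^a|}$.*

*Proof.* Lemma 4.1 gives the bounds $C\eta^{1/2}$ and $Ce^{-c|x-y|}$. We prove the bound $Ce^{-c|y^a|}$ by induction on $a$. The geometric mean of the three bounds is then the assertion.

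We may assume that $|y^a|$ is large. Some cluster of $a$ can then be split into two parts at mutual distance at least $c|y^a|$. Let $b<a$ be the resulting partition, and write

$$K_a=(A^a-A^b)-\sum_{a'<a,\ a'\not\le b}K_{a'}.$$

The potentials $V^a_\eta$ and $V^b_\eta$ agree on $B(y,c'|y^a|)$, so Lemma 4.1 bounds the first term. Each $a'$ in the sum has a cluster meeting both parts. Thus $|y^{a'}|\ge c'|y^a|$, and the induction hypothesis applies. ∎

In particular, the restriction of $K_a$ to $X\times X^a$ satisfies $\|K_a\|\le C\eta^{1/6}$, provided $c_0$ was chosen small enough.

### 4.3. The resolvent on the torus

Return to the unit torus, and take $\zeta=\delta^2z$ with $z\in\Gamma$. The construction of Section 4.1 applies on $M$ to the potential $V_\varepsilon$ and the operator $B=\delta^{-2}\beta(\delta^2(-\Delta-z))$. Denote the resulting operators by $R$ and $T$, and put $A=WTW$. By the definition of $\beta$,

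$$G=B^{-1}+W^3G. \tag{9}$$

**Proposition 4.3.** *As operators from $H^1(M)$ to $H^{-1}(M)$,*

$$A=\sum_{X^a\ne0}\operatorname{Op}_{a,\delta}(K_a)+O(e^{-c/\delta}). \tag{10}$$

*In particular, $\|A\|\le C\eta^{1/6}$. If $\Pi$ is the projection on the eigenspace of $-\Delta$ with eigenvalue $\Lambda$, then for $z\in\Gamma$ and small $\eta$,*

$$\Pi(\mathcal H-z)^{-1}\Pi=\frac{\Pi}{\Lambda-z}-\frac{e^{2\delta^2(\Lambda-z)}}{(\Lambda-z)^2}\sum_{p\ge0}\Pi(-AWG)^pA\,\Pi . \tag{11}$$

*Proof.* In the units of Section 4.1, the function $R_{V^{\rm per}}Bk_y$ decays exponentially in $H^1$. The sum of its lattice translates therefore solves the corresponding problem on the torus. It follows that $A$ has the kernel

$$\delta^{-2-3N}\sum_{m\in\mathbb Z^{3N}}A_{V^{\rm per}}\big((x+m)/\delta,\ y/\delta\big).$$

We claim that

$$A_{V^{\rm per}}(x,y)=\sum_a\sum_{n\in\mathcal L_a}K_a(x-n/\delta,\ y-n/\delta)+O(e^{-c/\delta-c|x-y|}).$$

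Apply part 2 of Lemma 2.1 at the point $\delta y$. By parts 1 and 2 of Lemma 4.1, the left side equals $A^b(x-n_0/\delta,y-n_0/\delta)$ up to the stated error. This is the sum of the terms with $a\le b$ and $n=n_0$ in $\mathcal L_a$. All other terms have $|(y-n/\delta)^a|\ge r_N/\delta$, and by Lemma 4.2 their sum is within the error. This proves the claim.

Unfolding the sums over $m$ and $n$ turns the contribution of $a$ into (7). This proves (10), and Lemma 3.3 gives the bound on $A$.

The operator $WG:H^{-1}\to H^1$ is uniformly bounded, so $1+AWG=1+(WT)(W^2G)$ is invertible on $H^{-1}$. Hence $1+W^3GT=1+(W^2G)(WT)$ is invertible on $H^1$, and

$$WT(1+W^3GT)^{-1}W=(1+AWG)^{-1}A. \tag{12}$$

Given $\rho\in L^2$, put $u_0=(1+W^3GT)^{-1}G\rho$ and $u=RBu_0\in Q$. By (9),

$$u=u_0-B^{-1}Tu_0=G(\rho-Tu_0).$$

For $\phi\in Q$, the definition of $R$ gives $\langle Tu_0,\phi\rangle=\int V_\varepsilon u\bar\phi$. Consequently $q(u,\phi)-z\langle u,\phi\rangle=\langle\rho,\phi\rangle$. Since $z$ is not an eigenvalue of $\mathcal H$, by Proposition 2.3, we obtain

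$$(\mathcal H-z)^{-1}=G-GT(1+W^3GT)^{-1}G .$$

Now (11) follows from (12) and $\Pi G=(\Lambda-z)^{-1}e^{\delta^2(\Lambda-z)}\Pi W$. ∎

## 5. Expansion of the energy levels

### 5.1. Arbitrary levels

Let $\Lambda$ be an eigenvalue of $-\Delta$ on $M$, with eigenprojection $\Pi$. Let $P$ be the spectral projection of $\mathcal H$ for the eigenvalues that converge to $\Lambda$. The next theorem is the precise form of (3).

**Theorem 5.1.** *For small $\varepsilon$, the restriction of $\mathcal H$ to $\operatorname{Ran}P$ is unitarily equivalent to a Hermitian operator $\mathsf H(\varepsilon)$ on $\operatorname{Ran}\Pi$ that has a complete expansion with leading term $\Lambda$. The equivalence commutes with permutations of the particles, so the same statement holds for bosons and for fermions.*

*Proof.* Let $\Gamma$ be a positively oriented circle that encloses $\Lambda$ and no other eigenvalue of $-\Delta$. For $j=0,1$ put

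$$S_j(\varepsilon)=\Pi\mathcal H^jP\,\Pi=\frac{i}{2\pi}\oint_\Gamma z^j\,\Pi(\mathcal H-z)^{-1}\Pi\,dz .$$

These matrices are bounded. We verify the hypothesis of Lemma 3.1 for their entries.

Fix $n$. Given a small $t$, take $\eta=\sqrt t$. For $0<\varepsilon\le t$ we then have $\delta=\varepsilon/\eta\le\eta$, so (11) applies. Make the following changes in (11):

- Keep only the terms with $p<12n$.
- Replace $A$ by the sum in (10).
- Replace $e^{2\delta^2(\Lambda-z)}$, and each $K_a$ as a function of $\zeta=\delta^2z$, by its Taylor polynomial of degree $n$ in $\delta^2$.

The total error is $O(\eta^{2n})$, by Proposition 4.3, Lemma 3.3 and Cauchy's estimates in $\zeta$.

What remains is a finite sum of terms (8), multiplied by powers of $\delta^2$ and continuous functions of $z$. Their kernels depend on $\eta$, but they are uniformly bounded and independent of $\delta$. Apply Proposition 3.4 and integrate over $\Gamma$. Each entry of $S_j$ is then within $C\eta^{2n}=Ct^n$ of an element of $\mathcal E_k$ evaluated at $\delta=\varepsilon/\eta$, where $k$ and $C$ do not depend on $t$. Since $\mathcal E_k$ is invariant under dilations, Lemma 3.1 shows that $S_0$ and $S_1$ have complete expansions.

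By Proposition 2.3, $P$ and $\Pi$ have the same rank, $S_0\to1$ and $S_1\to\Lambda$. Thus $PS_0^{-1/2}$ is unitary from $\operatorname{Ran}\Pi$ onto $\operatorname{Ran}P$, and it commutes with permutations. It transforms $\mathcal H$ into $\mathsf H=S_0^{-1/2}S_1S_0^{-1/2}$. The binomial series for $S_0^{-1/2}$ shows that $\mathsf H$ has a complete expansion. ∎

### 5.2. The ground state

For small $\varepsilon$ the lowest eigenvalue $\lambda_N=L^2E_N(L)$ of $\mathcal H$ is simple. Its eigenfunction is close to a constant, and is therefore symmetric. By Theorem 5.1, $\lambda_N$ has a complete expansion. We now compute its first terms.

Let $f_0$ be the radial Lipschitz function that vanishes on the core, solves $(-2\Delta+v)f_0=0$ outside it, and equals $1-\mathfrak a/|x|$ for $|x|\ge1$. This normalization is possible. Otherwise the regular radial solution would be a multiple of $1/|x|$ for $|x|\geq1$, and cutting it off at large radii would contradict (2) for two particles. Put

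$$\mathfrak b=\int_{|x|\le1}\big[(1-\mathfrak a/|x|)^2-f_0^2\big]dx .$$

When $\mathfrak a\ne0$, this equals $2\pi\mathfrak a^2$ times the effective range.

Below, $p$ runs over $2\pi\mathbb Z^3$. The periodic Green function $\mathcal G=\sum_{p\ne0}4\pi|p|^{-2}e^{ip\cdot x}$ has near $0$ the form

$$\mathcal G(x)=|x|^{-1}+\mathcal I/\pi+\gamma(x),$$

where $\gamma$ is smooth and even, $\gamma(0)=0$ and $\Delta\gamma=4\pi$. This defines the constant $\mathcal I$.

**Theorem 5.2.** *Formula (4) holds with a constant $D$ that depends only on $v$. With $t=\mathfrak a/(\pi L)$, we have*

$$E_2(L)=\frac{8\pi\mathfrak a}{L^3}\Big[1-\mathcal It+(\mathcal I^2-\mathcal J)t^2-(\mathcal I^3-3\mathcal I\mathcal J+\mathcal K)t^3+\frac{\mathfrak b}{L^3}\Big]+O(L^{-7}\log^kL). \tag{13}$$

The two-body formula (13) is known from Lüscher's theory; we recover it in the course of the proof. The proof is a second-order perturbation argument around a product function of the type used by Jastrow [10] and Dyson [6]. All functions on $M$ below are real. Put

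$$\ell=\log\frac1\varepsilon,\qquad\alpha=\frac{\varepsilon\mathfrak a}{1+\varepsilon\mathfrak a\mathcal I/\pi},\qquad\mu=8\pi\alpha,\qquad\varkappa=\frac{\mathfrak a^4\mathcal K\varepsilon^4}{\pi^2}.$$

Define an even Lipschitz function on $\mathbb T$ by

$$f(x)=\begin{cases}(1-\alpha\mathcal I/\pi)f_0(x/\varepsilon)-\alpha\chi(x/\varepsilon)\gamma(x),&|x|\le2\varepsilon,\\ 1-\alpha\mathcal G(x),&|x|\ge2\varepsilon.\end{cases}$$

Against test functions that vanish on the core, it satisfies

$$(-2\Delta+v_\varepsilon)f=\mu+\sigma,\qquad\sigma=-2\alpha\Delta\big[(1-\chi(\cdot/\varepsilon))\gamma\big]. \tag{14}$$

The function $\sigma$ is $O(\varepsilon)$ and is supported in $|x|\le2\varepsilon$. The functions $g=1-f$ and $h=f^2-1$ satisfy

$$|g|+|h|\le\frac{C\varepsilon}{|x|+\varepsilon},\qquad|\nabla g|+|\nabla h|\le\frac{C\varepsilon}{(|x|+\varepsilon)^2}. \tag{15}$$

By dominated convergence, $g/\varepsilon\to\mathfrak a\mathcal G$ and $h/\varepsilon\to-2\mathfrak a\mathcal G$ in $L^2$, and the gradients converge in $L^{4/3}$.

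Write $f_e=f_{ij}=f(x_i-x_j)$, and similarly for other functions and their gradients. For a set $\tau$ of particles put $F^\tau=\prod_{e\not\subset\tau}f_e$, and let $F=\prod_ef_e\in Q$. Given $\phi\in Q$, test (14) for each pair $e$ against $F^e\phi$. Summing over $e$ gives

$$q(F,\phi)=\Big\langle\binom N2\mu F+\rho,\ \phi\Big\rangle,\qquad\rho=\sum_{|\tau|=2,3}F^\tau\rho_\tau, \tag{16}$$

where

$$\rho_{\{i,j\}}=\mu g_{ij}+\sigma_{ij},\qquad\rho_{\{i,j,k\}}=-2\sum_{\rm cyclic}f_{jk}\,(\nabla g)_{ij}\cdot(\nabla g)_{ik}.$$

**Lemma 5.3.** *We have $\|F\|_0^2=1+O(\varepsilon^2)$ and*

$$\langle\rho,F\rangle=\binom N2b_2+\binom N3b_3-384\binom N4\varkappa+o(\varepsilon^4),$$

*where $b_2$ and $b_3$ do not depend on $N$, and*

$$b_2=\mu\Big(\mathfrak b\varepsilon^3-\frac{\alpha^2\mathcal J}{\pi^2}\Big)+O(\varepsilon^5),\qquad b_3=\frac{48}{\pi}\mathfrak a^3\mathcal J\varepsilon^3-288\pi^2\mathfrak a^4\varepsilon^4\ell+O(\varepsilon^4).$$

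*Proof.* Since $\int\mathcal G=0$ and $\int\mathcal G^2=\mathcal J/\pi^2$, we have

$$\int h=\alpha^2\mathcal J/\pi^2-\mathfrak b\varepsilon^3+O(\varepsilon^4).$$

Together with $\|h\|_0=O(\varepsilon)$, this gives $\|F\|_0^2=\int\prod_e(1+h_e)=1+O(\varepsilon^2)$. Next,

$$\langle\rho,F\rangle=\sum_e\int\rho_ef_e\prod_{e'\ne e}(1+h_{e'})-\frac14\sum_{i,j,k\text{ distinct}}\int(\nabla h)_{ij}\cdot(\nabla h)_{ik}\prod_{e\ne ij,ik}(1+h_e). \tag{17}$$

Expand the products and regard each term as a graph. The graphs touching exactly two or exactly three particles give $\binom N2b_2$ and $\binom N3b_3$. If an edge is a bridge, its integral over $\mathbb T$ factors out. This factor is $O(\varepsilon^2)$ for an edge $h$, and zero for an edge $\nabla h$.

*Two particles.* The function $\mu+\sigma$ vanishes for $|x|<\varepsilon$, and elsewhere $f=1-\alpha\mathcal G+O(\varepsilon^3)\mathbf 1_{|x|\le2\varepsilon}$. Integration by parts and $\gamma(0)=0$ give $\int\sigma(1-\alpha\mathcal G)=O(\varepsilon^7)$. Thus $\int(\mu+\sigma)f=\mu+O(\varepsilon^7)$, and

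$$b_2=\int(\mu g+\sigma)f=-\mu\int h+O(\varepsilon^7).$$

*The rest of the first sum.* We have $|\rho_ef_e|\le C\varepsilon^2/d_e$. A forest with at least two edges contributes $O(b_2\varepsilon^2)=O(\varepsilon^5)$. A triangle contributes $O(\varepsilon^4)$ to $b_3$. A graph with at least four edges contributes $O(\varepsilon^5)$. To see this, keep $e$ and three other edges, and bound the rest by constants. The four edges contain at most one cycle, and $|x|^{-1}\in L^2(\mathbb T)$.

*Three particles in the second sum.* Only triangles contribute, and their contribution to $b_3$ is $-\frac32\sum_p|p|^2\hat h(p)^3$. The function $h+2\alpha\mathcal G-\alpha^2\mathcal G^2$ has $L^1$ norm $O(\varepsilon^3)$, and the Fourier coefficients of $\mathcal G^2$ are $2\pi^2/|p|+O(|p|^{-2})$. Hence, for $p\ne0$,

$$\hat h(p)=-\frac{8\pi\alpha}{|p|^2}+\frac{2\pi^2\alpha^2}{|p|}+O\Big(\frac{\varepsilon^2}{|p|^2}+\varepsilon^3\Big).$$

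The terms with $|p|>1/\varepsilon$ sum to $O(\varepsilon^3\|\nabla h\|_0^2)=O(\varepsilon^4)$. For the others,

$$|p|^2\hat h(p)^3=-\frac{512\pi^3\alpha^3}{|p|^4}+\frac{384\pi^4\alpha^4}{|p|^3}+O\Big(\frac{\varepsilon^4}{|p|^4}+\frac{\varepsilon^5}{|p|^2}\Big).$$

Since $\sum_{0<|p|\le1/\varepsilon}|p|^{-3}=\ell/(2\pi^2)+O(1)$, we obtain the formula for $b_3$.

*At least four particles in the second sum.* Call an edge external if it has an endpoint outside $\{i,j,k\}$. By (15),

$$\|\nabla h\|_{L^1}=O(\varepsilon),\qquad\|h\|_{L^3}^3=O(\varepsilon^3\ell),\qquad\int|(\nabla h)_{ij}|\,|(\nabla h)_{ik}|\,|h_{jk}|=O(\varepsilon^3).$$

Graphs with at least three external edges are $O(\varepsilon^5\ell)$, by Hölder's inequality in the external variables. Graphs with an external bridge are $O(\varepsilon^5)$, because the graph without that bridge is $O(\varepsilon^3)$.

In the remaining graphs, one external particle is joined to two of $i,j,k$. Integrating it out gives the factor $h*h=O(\varepsilon^2)$. If the edge $jk$ is present, the graph is $O(\varepsilon^5)$. If not, the graph has a gradient bridge unless it is a four-cycle. There are $24\binom N4$ four-cycles, each equal to

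$$\sum_p|p|^2\hat h(p)^4=64\varkappa+o(\varepsilon^4).$$

With the factor $-\frac14$ in (17), this completes the proof. ∎

**Lemma 5.4.** *For $N=3$ and $\tau=\{1,2,3\}$, we have $\|\rho_\tau\|_{-1}=O(\varepsilon^2\ell^{1/2})$ and*

$$\langle\rho_\tau,\mathcal R\rho_\tau\rangle=(224\pi^2-384\sqrt3\,\pi)\,\mathfrak a^4\varepsilon^4\ell+o(\varepsilon^4\ell).$$

*Proof.* Let $\tilde\rho$ be $\rho_\tau$ with each $f_{jk}$ replaced by $1$. By (15) and the dual form of (5), $\|\tilde\rho\|_0=O(\varepsilon)$ and $\|\rho_\tau-\tilde\rho\|_{-1}=O(\varepsilon^2)$. It suffices to prove the stated asymptotics for $\langle\tilde\rho,\mathcal R_0\tilde\rho\rangle$. Indeed, they imply the norm bound, and by (6) the passage to $\langle\rho_\tau,\mathcal R\rho_\tau\rangle$ then costs $O(\varepsilon^4\ell^{3/4})$.

The Fourier coefficients of $\tilde\rho$ are supported on $p_1+p_2+p_3=0$, where they equal $2\sum_{j<k}p_j\cdot p_k\,\hat g(p_j)\hat g(p_k)$. Put $s_j=|p_j|^2$ and $s=s_1+s_2+s_3$. The region $s>\varepsilon^{-2}$ contributes at most $\varepsilon^2\|\tilde\rho\|_0^2=O(\varepsilon^4)$.

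In the region $s\le\varepsilon^{-2}$ we use $\hat g(p)=4\pi\alpha|p|^{-2}+O(\varepsilon^3)$ for $p\ne0$. The terms with some $p_j=0$ contribute $O(\varepsilon^4)$. In the other terms, the error in the Fourier coefficient is $O(\varepsilon^4\sum_{j\ne k}|p_j|/|p_k|)$, and these errors have $H^{-1}$ norm $O(\varepsilon^2)$. We are left with

$$256\pi^4\alpha^4\sum_{s\le\varepsilon^{-2},\ s_1s_2s_3\ne0}\frac{Y^2}{(s_1s_2s_3)^2\,s},\qquad Y=s^2-2(s_1^2+s_2^2+s_3^2). \tag{18}$$

The summand is homogeneous of degree $-6$ in $(p_1,p_2)$ and is bounded by $Cs^{-2}\sum_js_j^{-1}$. On any dyadic shell, the part with $\min_js_j<\omega^2s$ contributes $O(\omega)$, to the sum and to the corresponding integral. The sums over large dyadic shells therefore converge to the integral with measure $(2\pi)^{-6}dp_1dp_2$.

Integration over rotations turns $dp_1dp_2$ into $\pi^2ds_1ds_2ds_3$ on $\{Y\ge0\}$. Hence (18) equals $8\alpha^4\ell\,\Theta+o(\varepsilon^4\ell)$, where

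$$\Theta=\int_{s=1,\ Y\ge0}\frac{Y^2}{(s_1s_2s_3)^2}\,ds_1ds_2 .$$

Substitute $s_j=\frac13(1+r\cos(\varphi+2\pi j/3))$, with $0\le r\le1$. Then

$$Y=\frac{1-r^2}{3},\qquad27s_1s_2s_3=1-\frac{3r^2}4+\frac{r^3}4\cos3\varphi,\qquad ds_1ds_2=\frac{r\,dr\,d\varphi}{6\sqrt3}.$$

We have $(1-\frac34r^2)^2-\frac1{16}r^6=(1-r^2)(1-\frac14r^2)^2$. Integrating in $\varphi$, and then putting $1-r^2=3\tan^2\vartheta$, we get

$$\begin{aligned}\Theta&=9\sqrt3\,\pi\int_0^1\frac{(1-r^2)^{1/2}(1-\frac34r^2)}{(1-\frac14r^2)^3}\,r\,dr\\&=48\pi\int_0^{\pi/6}(\sin^2\vartheta\cos^2\vartheta+9\sin^4\vartheta)\,d\vartheta=28\pi^2-48\sqrt3\,\pi .\end{aligned}$$

This proves the lemma. ∎

**Lemma 5.5.** *For every $N$, we have $\|\rho\|_{-1}=O(\varepsilon^2\ell^{1/2})$ and*

$$\langle\rho,\mathcal R\rho\rangle=8\binom N2\varkappa+\binom N3b_3'+96\binom N4\varkappa+o(\varepsilon^4),$$

*where $b_3'=(224\pi^2-384\sqrt3\,\pi)\mathfrak a^4\varepsilon^4\ell+o(\varepsilon^4\ell)$ does not depend on $N$.*

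*Proof.* Fix $\tau$ and let $Z^\tau=\prod_{e\not\subset\tau}\chi(d_e/\varepsilon)$. Let $\Phi$ be $1-F^\tau$ or $1-Z^\tau$. The $L^2$ norms of $\Phi$ and $\nabla\Phi$ in the variables outside $\tau$ are $O(\varepsilon^{1/2})$, uniformly in the other variables. If $u$ depends only on the variables in $\tau$, it follows that

$$\|\Phi u\|_{\pm1}\le C\varepsilon^{1/2}\|u\|_{\pm1}. \tag{19}$$

For the negative index, integrate $\Phi$ times a test function over the outside variables and use the Cauchy–Schwarz inequality.

For a pair $e$ we have $\varepsilon^{-2}\rho_e\to8\pi\mathfrak a^2\mathcal G_e$ in $L^2$. By Lemma 5.4 and (19), $\rho=\sum_\tau\rho_\tau+O(\varepsilon^{5/2}\ell^{1/2})$ in $H^{-1}$. This gives the norm bound.

Let $\mathcal R_\tau$ be the operator $\mathcal R$ for the particles in $\tau$ alone, and let $u=\mathcal R_\tau\rho_\tau$. Then $Z^\tau u\in Q$. For $\phi\in Q$, testing the equation for $u$ against $Z^\tau\phi$ gives

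$$q(Z^\tau u,\phi)=\langle\rho_\tau-\Pi_0u,Z^\tau\phi\rangle+\int\nabla Z^\tau\cdot(u\nabla\phi-\phi\nabla u).$$

The last integral is $O(\varepsilon^{1/2})\|u\|_1\|\phi\|_1$. By (19) and coercivity, $\|\mathcal R\rho_\tau-u\|_1\le C\varepsilon^{1/2}\|\rho_\tau\|_{-1}$. Therefore

$$\langle\rho,\mathcal R\rho\rangle=\sum_{\tau,\tau'}\langle\rho_\tau,\mathcal R_{\tau'}\rho_{\tau'}\rangle+o(\varepsilon^4),$$

and the individual terms do not depend on $N$. We group them according to $|\tau\cup\tau'|$.

If $|\tau\cup\tau'|=2$, then by (6) the term is

$$\varepsilon^4(8\pi\mathfrak a^2)^2\sum_{p\ne0}\frac{16\pi^2}{2|p|^6}+o(\varepsilon^4)=8\varkappa+o(\varepsilon^4). \tag{20}$$

If $|\tau\cup\tau'|=3$, the term with $\tau=\tau'$ is given by Lemma 5.4. The other terms involve a pair and are $O(\varepsilon^4\ell^{1/2})$. Together they form $b_3'$.

If $|\tau\cup\tau'|\ge4$, replace $\rho_\tau$ by its average $\bar\rho$ over the variables outside $\tau'$. When $|\tau\cap\tau'|\le1$, translation invariance gives $\bar\rho=\int\rho_\tau=O(\varepsilon^3)$, and the term is $o(\varepsilon^4)$.

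It remains to treat two triples with a common pair, say $\tau=\{1,2,3\}$ and $\tau'=\{1,2,4\}$. We have

$$\Big|\int f_{23}(\nabla g)_{13}\,dx_3\Big|\le\|g\|_{L^3}\|\nabla g\|_{L^{3/2}}=O(\varepsilon^2\ell).$$

Hence the two summands of $\bar\rho$ that contain the gradient of $g_{12}$ are $o(\varepsilon^2)$ in $L^2$. In the third summand, use the convergence of $\nabla g/\varepsilon$ in $L^{4/3}$ and Young's inequality. The result is that $\varepsilon^{-2}\bar\rho\to-8\pi\mathfrak a^2\mathcal G_{12}$ in $L^2$. By the symmetry of $\mathcal R_{\tau'}$, (6) and (20),

$$\langle\bar\rho,\mathcal R_{\tau'}\rho_{\tau'}\rangle=\langle\mathcal R_0\bar\rho,\rho_{\tau'}\rangle+o(\varepsilon^4)=\langle\mathcal R_0\bar\rho,\bar\rho\rangle+o(\varepsilon^4)=8\varkappa+o(\varepsilon^4).$$

There are $12\binom N4$ such ordered pairs of triples. ∎

*Proof of Theorem 5.2.* Normalize the ground state $\psi$ by $\int\psi=\int F$. By Proposition 2.3 and Lemma 2.1, $\psi\to1$ in $L^2$ and $\psi$ is bounded in $H^1$. Put $\xi=\psi-F$ and $\nu=\lambda_N-\binom N2\mu$. Equation (16) and $\Pi_0\xi=0$ give

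$$\nu\langle F,\psi\rangle=\langle\rho,\psi\rangle,\qquad\xi=\mathcal R(\lambda_N\xi+\nu F-\rho).$$

The first identity gives $\nu=O(\varepsilon^2\ell^{1/2})$, so $\lambda_N=O(\varepsilon)$. The second then gives $\|\xi\|_1=O(\varepsilon^2\ell^{1/2})$. By Lemma 5.3, $\langle F,\psi\rangle=1+O(\varepsilon^2\ell^{1/2})$ and $\nu=O(\varepsilon^3)$. Hence $\|\xi+\mathcal R\rho\|_1=O(\varepsilon^3\ell^{1/2})$, and

$$\nu=\langle\rho,F\rangle-\langle\rho,\mathcal R\rho\rangle+O(\varepsilon^5\ell).$$

Lemmas 5.3 and 5.5 now yield

$$\lambda_N=\binom N2(\mu+b_2-8\varkappa)+\binom N3(b_3-b_3')-480\binom N4\varkappa+o(\varepsilon^4). \tag{21}$$

For $N=2$, expanding $\alpha$ in powers of $\varepsilon$ gives the terms of (13). If $N\ge3$, then (21) also holds for two and for three particles, by Lemma 2.1. It gives

$$\lambda_3-3\lambda_2=\frac{48}{\pi}\mathfrak a^3\mathcal J\varepsilon^3+128\pi(3\sqrt3-4\pi)\mathfrak a^4\varepsilon^4\ell+o(\varepsilon^4\ell).$$

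By Theorem 5.1 the left side has a complete expansion. The remainder is therefore $D\varepsilon^4+o(\varepsilon^4)$, with a constant $D$ determined by $v$.

Since $b_3-b_3'=\lambda_3-3\lambda_2+o(\varepsilon^4)$, substitution in (21) gives (4) with the remainder $o(L^{-6})$. Applying Theorem 5.1 once more improves the remainders in (4) and (13) to $O(L^{-7}\log^kL)$. ∎

We have not expressed $D$ through the three-body scattering hypervolume of [16], and our estimates are not uniform in $N$. The expansions are asymptotic, and we make no claim about their convergence.
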